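\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Decay and mean square of the basis functions]{Decay and mean square of the basis functions of Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $b_n^+$ be the Fourier invariant basis functions in the interpolation formula of Radchenko and Viazovska, and put $f_n(x)=b_n^+(\sqrt x)$. We prove that $f_n$ differs from the cardinal sine centered at $n$ by $O(n^{-\delta})$, uniformly on the positive half-line, and that the difference is also $O(n^{\eps}x^{-1/4})$. We then show that $\int_0^\infty f_n(x)^2dx\sim\frac{\pi^2}{14\zeta(3)}\log n$, which proves a conjecture of Berghaus, Bondarenko, Radchenko, Seip, and Sun in a sharper form. For individual $n$ this asymptotic formula uses the recent zero-free half-plane for Dirichlet $L$-functions; on average over $n$ it does not.
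\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the functions that appear in the following theorem of Radchenko and Viazovska \cite{RV}, where $\widehat f(\eta)=\int_\R f(x)e^{-2\pi ix\eta}dx$.

\begin{theoremA}
There are even real Schwartz functions $a_n$, $n\ge0$, such that all even Schwartz functions $f$ satisfy
\[f(x)=\sum_{n\ge0}f(\sqrt n)a_n(x)+\sum_{n\ge0}\widehat f(\sqrt n)\widehat{a_n}(x).\]
\end{theoremA}

The function $b_n^+=a_n+\widehat{a_n}$ equals its Fourier transform, and $b_n^+(\sqrt k)=\delta_{n,k}$ for $k\ge0$. As in the paper of Berghaus, Bondarenko, Radchenko, Seip, and Sun \cite{BBRSS}, we work with $f_n(x):=b_n^+(\sqrt x)$.

Bondarenko, Radchenko, and Seip \cite{BRS} proved that $f_n(x)\ll n^{1/4}(1+\log^2n)$. This was refined in \cite[Thm.~1.1]{BBRSS} to
\begin{equation}\label{eq:old}
f_n(x)\ll(1+\log^2n)\,n^{1/4}(1+x)^{-1/4},\qquad 0\le x\le n/8.
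\end{equation}
For the analogous functions in dimensions $3$ and $4$, Radchenko and Sun \cite{RS} obtained bounds at fixed $x$ from sums of Kloosterman sums. Our first result replaces the factor $n^{1/4}$ in \eqref{eq:old} by $n^\eps$, and shows that $f_n$ decays like a power of $n$ away from its peak.

\begin{theorem}[Decay for positive real values]\label{thm:point}
There is an absolute constant $\delta>0$ such that, for all $\eps>0$, $n\ge1$, and $x>0$,
\[f_n(x)-\frac{\sin\pi(x-n)}{\pi(x-n)}\ll_\eps\min\big(n^{-\delta},\ n^\eps x^{-1/4},\ n^{1/6+\eps}x^{-1/2}\big).\]
\end{theorem}

In particular $\sup_{x\ge0}|f_n(x)|\to1$; compare \cite[Conj.~8.1]{BBRSS}. For $x\ge n/8$ the estimates of \cite[Thm.~1.2]{BBRSS} remain sharper. They come from the first term of a Rademacher series, and our proof rests on continuing every term of that series analytically.

For the integrals $I_n:=\int_0^\infty f_n(x)^2dx$, the results of \cite{BBRSS} are
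\[\log n\ll I_n\ll n\log^2n,\qquad \xi\log\xi\ll\sum_{n\le\xi}I_n\ll\xi\log^2\xi .\]
The values of $I_n$ computed there follow the curve $0.6\log n$, and it is conjectured that $I_n\asymp\log n$ \cite[Conj.~8.4]{BBRSS}. We determine the asymptotics.

\begin{theorem}[Asymptotics of the $L^2$ integrals]\label{thm:L2}
For $n\ge2$,
\[I_n=\frac{\pi^2}{14\zeta(3)}\log n+O\big((\log n)^{0.85}\big).\]
\end{theorem}

The constant is $0.5864\ldots$. At one point, to bound a partial Euler product, the proof uses the following theorem from the recent preprint \cite{O} (see also \cite[Cor.~14.1]{Li}). Any fixed zero-free half-plane would serve.

\begin{theoremB}
No Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>7/8$.
\end{theoremB}

Theorem~\ref{thm:point} and the next result do not depend on Theorem B.

\begin{theorem}[The $L^2$ integrals on average]\label{thm:av}
For $n,\xi\ge2$ we have $I_n\ll(\log n)^{2.13}$ and
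\[\sum_{1\le n\le\xi}\Big|I_n-\frac{\pi^2}{14\zeta(3)}\log n\Big|\ll\xi(\log\xi)^{0.85}.\]
\end{theorem}

The main difficulty with $I_n$ is that it involves sums of Sali\'e sums over moduli far smaller than $\sqrt n$, where the known spectral bounds are trivial. We treat them by combining Hooley's method for roots of congruences \cite{H2} with the bilinear method of Vinogradov and Karatsuba \cite{Ka}.

\subsection*{Outline of the paper}
Section~\ref{sec:def} fixes notation and recalls the Rademacher series. Section~\ref{sec:long} gives a power saving for long sums of Sali\'e sums. In Section~\ref{sec:approx} we derive an approximate formula for $f_n$ and prove Theorem~\ref{thm:point}. Section~\ref{sec:short} deals with short sums. In Section~\ref{sec:tf} we use the Fourier invariance of $b_n^+$ to express $I_n$ through these sums, and we prove Theorems~\ref{thm:L2} and~\ref{thm:av}. Section~\ref{sec:open} records what remains open.

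\section{Definitions}\label{sec:def}

We may assume that $n$ is large. The letter $d$ denotes an odd positive integer, $p$ and $\ell$ denote primes, and sums over $m$ run over integers $m\equiv5\pmod8$. We write
\[\ee(z)=e^{2\pi iz},\qquad u=\sqrt x,\qquad v_d=\sqrt n/d .\]
A bar over a residue denotes its inverse, and $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$.

\subsection{Sali\'e sums}
We set
\[T_d(m)=T_d(m,n):=\frac{\epsilon_d^{-1}}{\sqrt d}\sum_{\substack{b\bmod d\\(b,d)=1}}\Big(\frac bd\Big)\ee\Big(\frac{n\ol b+\ol{16}mb}d\Big).\]
This is a real function of $m\bmod d$. The following facts are classical (see \cite{I} and \cite[Ch.~12]{IK}). If $(d_1,d_2)=1$ and $(n,d)=1$, then
\begin{equation}\label{eq:salie}
T_{d_1d_2}(m)=T_{d_1}(m\ol{d_2}^2)\,T_{d_2}(m\ol{d_1}^2),\qquad
T_d(m)=\Big(\frac nd\Big)\sum_{v^2\equiv mn\ (d)}\ee\Big(\frac{\ol2v}d\Big).
\end{equation}
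For all $d$ and all odd $p$,
\begin{equation}\label{eq:weil}
|T_d(m)|\le\tau(d)(m,n,d)^{1/2},\qquad |T_p(m)|\le2,\qquad \sum_{m\bmod 8d}T_d(m)^2=\varphi(d).
\end{equation}
In particular $\sum_{d\le D}|T_d(m)|\ll D(nD)^\eps$.

The measure $\sigma_d:=\sum_mT_d(m)\delta_m-\frac18\mathbf 1_{d=1}\,dt$ on $\R$ has period $8d$ and mean zero. Directly from the definition of $T_d$, its Fourier series is
\begin{equation}\label{eq:poisson}
\sigma_d=\frac1{8\sqrt d}\sum_{c\ne0}\kappa(c,d)\,\ee\Big(\frac{ct}{8d}\Big)dt,\qquad
\kappa(c,d)=\epsilon_d^{-1}\Big(\frac{2c}d\Big)\ee\Big(\frac{3cd}8+\frac{n\ol{2c}}d\Big),
\end{equation}
where $\kappa(c,d)=0$ if $(c,d)>1$.

\subsection{The Rademacher series for $f_n$}
By \cite[Lem.~3.1 and Sect.~4.1]{BBRSS}, for $x>n$ we have
\begin{equation}\label{eq:rad}
\frac{f_n(x)}{\sin\pi(x-n)}=\frac4{\sqrt n}\sum_{m<0}\frac{e^{-\pi u\sqrt{|m|}}}{\sqrt{|m|}}\sum_dT_d(m)\sinh\big(\pi v_d\sqrt{|m|}\big).
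\end{equation}
The formula is stated there with sums $\tilde S(-n,\nu,d)$ over residues $D\bmod d$. If $D$ is taken odd and positive, quadratic reciprocity shows that the multiplier $\nu_\theta$ in those sums is $\ee(dD/8)\epsilon_d(\frac{2D}d)$. The substitution $b=-2D$ then gives $\tilde S(-n,\nu,d)=(-1)^n\sqrt d\,T_d(-8\nu-3)$. We also use the following consequence of \cite[Thm.~1.2]{BBRSS}:
\begin{equation}\label{eq:decay}
f_n(u^2)\ll e^{-u},\qquad u\ge\tfrac32\sqrt n .
\end{equation}

\section{Long sums of Sali\'e sums}\label{sec:long}

The next lemma follows from theorems of Sun unless $n$ is close to being a power of $2$. That case needs a separate argument.

\begin{lemma}\label{lem:long}
There is an absolute constant $0<\delta_0<1$ such that
\[U(n,y):=\sum_{d\le y}T_d(m,n)\ll\big(y+\sqrt{|m|n}\big)^{1-\delta_0}.\]
\end{lemma}

\begin{proof}
For $4\mid c$ let $S(m,k,c)=\sum_{b\bmod c}\epsilon_b(\frac cb)\ee((m\ol b+kb)/c)$. If $r\ge4$ is a power of $2$, the Chinese remainder theorem gives
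\[S(m,4n,rd)=\sqrt d\,T_d(16\ol r^2m,4n)\,S(m\ol d^2,4n,r).\]
The last factor equals $\sqrt2\,\ee(1/8)$ for $r=4$ and $-4(-1)^n\ee(1/8)$ for $r=8$. It vanishes for $r\ge16$, since $b\mapsto b+r/2$ changes the sign of each term. Hence
\begin{align}
\sum_{8\mid c\le8y}\frac{S(m,4n,c)}{\sqrt c}&=-(-1)^n\sqrt2\,\ee(1/8)\,U(n,y),\label{eq:level8}\\
\sum_{4\mid c\le8y}\frac{S^+(m,4n,c)}{\sqrt{2c}}&=U(4n,2y)-(-1)^nU(n,y).\label{eq:plus}
\end{align}
Here $S^+$ is Kohnen's plus space sum, equal to $\ee(-1/8)S$ if $8\mid c$ and to twice that otherwise.

We apply \cite[Thm.~1.4]{S1} and \cite[Thm.~1.3]{S2}, for the theta multiplier on $\Gamma_0(8)$, to \eqref{eq:level8}. There are no main terms. Indeed, the eigenvalue $3/16$ belongs to $\theta$, whose $m$th coefficient is zero, and the Shimura lift \cite{Sa} together with Selberg's conjecture for levels up to $18$ \cite{Hu} excludes eigenvalues in $(3/16,1/4)$. With $n'$ the odd part of $n$, those theorems and partial summation give
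\begin{equation}\label{eq:sun}
U(n,y)\ll\big(y^{2/3}+y^{1/2}|mn|^{1/4}|mn'|^{-1/147}\big)|mny|^\eps .
\end{equation}
This suffices unless $|m|n'\le n^{1/99}$. In that case write $n=4^jn_0$ with $n_0\in\{n',2n'\}$. We claim that, for $i\ge1$,
\begin{equation}\label{eq:claim}
\sum_{4\mid c\le y}\frac{S^+(m,4^in_0,c)}{\sqrt c}\ll|m|n_0\,(y+2^i)^{5/6+\eps}.
\end{equation}
The lemma then follows by using \eqref{eq:plus} $j$ times and applying \eqref{eq:sun} to $U(n_0,2^{-j}y)$.

Write $4^in_0=h^2\Delta_1$ and $m=w^2\Delta_2$ with $\Delta_1,\Delta_2$ fundamental discriminants. For $m>0$ we have $\Delta_2\neq1$, and Andersen and Duke \cite[Thm.~1.3]{AD} prove
\[\sum_{4\mid c\le y}\frac{S^+(m,4^in_0,c)}c\ll\big(y^{1/6}+(\Delta_1\Delta_2)^{2/9}(hw)^{1/3}\big)(4^imn_0y)^\eps,\]
which gives \eqref{eq:claim}.

For $m<0$ we follow Hooley \cite{H1}. Put $\Delta=m\Delta_1$. By Kohnen's identity \cite[Prop.~5]{Ko} and M\"obius inversion, $a^{-1/2}S^+(m,h^2\Delta_1,4a)$ is a constant multiple of $\sum_{g\mid(h,a)}\mu(g)(\frac{\Delta_1}g)E_{h/g}(a/g)$. Here $E_h(a)$ is the sum of $\ee(hb/2a)$ over the forms $[a,b,*]$ of discriminant $\Delta$, with $b$ taken mod $2a$, weighted by a genus character.

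There are $O(|\Delta|^{1/2+\eps})$ classes of forms, and the character is constant on each. The forms in the class of a reduced form $Q$ are parametrized, with constant multiplicity, by coprime pairs $(r,s)$, where
\[a=Q(r,s),\qquad \frac b{2a}\equiv\frac{\ol r}s-\frac{\partial_rQ(r,s)}{2sQ(r,s)}\pmod1\quad(s\neq0).\]
If $X<a\le2X$, then $r,s\ll\sqrt X$. The last fraction is piecewise monotone in $r$ and is $O(|\Delta|^{1/4}|s|^{-1}X^{-1/2})$. The terms with $|s|\le X^{1/4}$ contribute $O(X^{3/4})$. For larger $|s|$, Weil's bound shows that the partial sums of $\ee(h\ol r/s)$ are $O((h,s)X^{1/4+\eps})$. So one class contributes
\[\ll(hX)^\eps\min\big(X,\ X^{3/4}+h|\Delta|^{1/4}X^{-1/4}\big)\ll(hX)^\eps\big(X+2^i\sqrt{|m|n_0}\big)^{4/5}\]
on any subinterval of $(X,2X]$. Summing over $X$, the classes, and $g$ gives \eqref{eq:claim}.
\end{proof}

\section{Approximate formula for $f_n$ on the positive half-line}\label{sec:approx}

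For real $w$ we define
\[k_t(w):=\begin{cases}2|t|^{-1/2}e^{-\pi|w|\sqrt{|t|}},&t<0,\\ 4t^{-1/2}\sin(\pi w\sqrt t)\,\mathbf 1_{w<0},&t>0,\end{cases}\]
and we put $\omega_t(d):=k_t(u-v_d)-k_t(u+v_d)$. Fix an even smooth function $W$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and set
\[H_M(u):=\frac1{\sqrt n}\sum_d\int W(t/M)\,\omega_t(d)\,d\sigma_d(t).\]
In this section $y=\sqrt n/u$. The continuous part of $\sigma_1$ is controlled by the elementary bound
\begin{equation}\label{eq:cont}
\int W(t/M)k_t(w)\,dt\ll\min(\sqrt M,1/|w|).
\end{equation}

\begin{lemma}\label{lem:one}
Uniformly in $m$ and $u>0$, we have $n^{-1/2}\sum_dT_d(m)\omega_m(d)\ll n^{-\delta_0/5}$. The part with $d>2y$ is $O(e^{-u\sqrt{|m|}})$.
\end{lemma}

\begin{proof}
As a function of $v_d$, the weight $\omega_m(d)$ is $O(|m|^{-1/2})$, vanishes at $0$, and has Lipschitz constant $O(1)$. Put $X=\sqrt{|m|n}$. By \eqref{eq:weil}, and by Lemma~\ref{lem:long} with partial summation, the block $D\le d<2D$ contributes
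\[\ll\min\big((nD)^\eps D/X,\ (D+X)^{1-\delta_0}/D\big).\]
We use the first bound for $D\le X^{1-\delta_0/2}$ and the second otherwise. For $v_d\le u/2$, both the size and the Lipschitz constant gain a factor $e^{-\pi u\sqrt{|m|}/2}$.
\end{proof}

\subsection{Analytic continuation}
For $\operatorname{Re}w>0$ let
\[\Phi_d(w):=\int_{t<0}2|t|^{-1/2}e^{-\pi w\sqrt{|t|}}\,d\sigma_d(t).\]
The special function $\Phi$ of \cite{BBRSS} is $\Phi_1(w)+1/(2\pi w)$.

\begin{lemma}\label{lem:exact}
Each $\Phi_d$ is entire, and for positive $x\notin\Z$,
\[\frac{f_n(x)}{\sin\pi(x-n)}=\frac1{\pi(x-n)}+\lim_{M\to\infty}H_M(u).\]
\end{lemma}

\begin{proof}
The Cauchy transform $\mathcal C(z)=\int(z-t)^{-1}d\sigma_d(t)$ is periodic and bounded away from the atoms of $\sigma_d$. By \eqref{eq:poisson} it decays exponentially as $|\operatorname{Im}z|\to\infty$. For $w>0$, closing the contour to the left gives
\[\Phi_d(w)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{2e^{-\pi w\sqrt{-z}}}{\sqrt{-z}}\,\mathcal C(z)\,dz .\]
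The right-hand side is entire. For real $w$ it follows that
\[\Phi_d(w)-\Phi_d(-w)=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\frac{4\sin\pi w\sqrt z}{\sqrt z}\,\mathcal C(z)\,dz=\int_0^\infty\frac{4\sin\pi w\sqrt t}{\sqrt t}\,d\sigma_d(t).\]
For the second equality we insert $e^{-\eta z}$, close the contour to the right, and let $\eta\downarrow0$. Two integrations by parts show that the last integral converges. Thus
\[\Phi_d(w)=\lim_{M\to\infty}\int W(t/M)k_t(w)\,d\sigma_d(t),\qquad w\in\R.\]

For $D\ge1$, the terms of \eqref{eq:rad} with $d\le D$ add up to
\[\frac1{\pi(u^2-n)}+\frac1{\sqrt n}\sum_{d\le D}\big(\Phi_d(u-v_d)-\Phi_d(u+v_d)\big).\]
By Lemma~\ref{lem:long}, the other terms form a series in $m$ that converges absolutely and is analytic for $\operatorname{Re}u>\sqrt n/D$. The identity therefore persists in that half-plane, and $D$ is arbitrary.
\end{proof}

\subsection{Truncation}
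For large $|m|$ we shall apply \eqref{eq:poisson} and then sum over $d$ with $c$ fixed. Write $\kappa(c,d)=\chi_c(d)\ee(n/2cd)$, and let $\chi_c$ vanish at even integers.

\begin{lemma}\label{lem:dsum}
Let $\phi$ be a real function on an interval $J\subset(0,\infty)$ such that $\phi'$ is monotone and $|2c\phi'+x|\le\rho$. Then
\[\sin(\pi x)\sum_{d\in J}\chi_c(d)\ee(\phi(d))\ll|c|^\eps(n,c)^{1/2}\big(|c|^{1/2}+\rho|J||c|^{-1/2}\big).\]
\end{lemma}

\begin{proof}
Since $\chi_{-c}$ is the complex conjugate of $\chi_c$, we may take $c>0$. For $(d,2c)=1$, reciprocity gives
\[\chi_c(d)=\ee\Big(-\frac{n\ol d}{2c}\Big)\times\begin{cases}-\ee(-c/8)(\frac dc),&c\text{ odd},\\ \ee(3cd/8)\epsilon_d^{-1}(\frac{2c}d),&c\text{ even}.\end{cases}\]
Hence $\chi_c(d)=\sum_{-c<j-x\le c}\widehat\chi_c(j)\ee(jd/2c)$. Each $2c\widehat\chi_c(j)$ is, up to a unimodular factor, a Sali\'e sum or a Kloosterman sum with theta multiplier, so $\widehat\chi_c(j)\ll c^{\eps-1/2}(n,c)^{1/2}$.

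If $|j-x|>2\rho$, the Kusmin--Landau inequality bounds the sum of $\ee(jk/2c+\phi(k))$ over $k\in J\cap\Z$ by $O(c/|j-x|)$. Moreover $|\sin\pi x|\sum_j|j-x|^{-1}\ll\log2c$. For the other $j$ we use the bound $|J|+1$. Their number, multiplied by $|\sin\pi x|$, is $O(\min(\rho,c))$.
\end{proof}

\begin{theorem}\label{thm:approx}
If $n^{-2}\le u\le3\sqrt n$ and $n^\eps\max(1,u^{-2})\le M\le n^5$, then
\[f_n(x)=\frac{\sin\pi(x-n)}{\pi(x-n)}+H_M(u)\sin\pi(x-n)+O\Big(n^\eps\min\Big(\frac1{\sqrt M},\frac{(n/M)^{1/4}}u\Big)\Big).\]
\end{theorem}

\begin{proof}
For $N=M,2M,4M,\ldots$ put $W_N(t)=W(t/2N)-W(t/N)$. Let $Q=(nN)^{\eps'}$, with $\eps'$ small in terms of $\eps$, so that $u\sqrt N\ge4Q$. Set $C=4Q\sqrt{n/N}$. By Lemma~\ref{lem:exact}, it suffices to show for both signs that
\begin{equation}\label{eq:piece}
\sin(\pi x)\sum_d\int_{\pm t>0}W_N(t)\omega_t(d)\,d\sigma_d(t)\ll Q^{O(1)}\min(C,y\sqrt C)+(nN)^{-10}.
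\end{equation}

For $t>0$, only $d<y$ occur. Put $\psi(s)=\operatorname{sgn}(s)W_N(s^2)$. By \eqref{eq:poisson}, the integral equals
\[\frac1{2i\sqrt d}\sum_{c\ne0}\kappa(c,d)\int_\R\psi(s)\,\ee\Big(\frac{(u-v_d)s}2+\frac{cs^2}{8d}\Big)ds .\]
If $|c|>C$, the derivative of the phase is $\gg|c|\sqrt N/d$, because $d|u-v_d|\le\sqrt n$. Each integration by parts then gains $d/(|c|N)\le C/(Q|c|)$, so these terms are negligible.

For $|c|\le C$ we write $\psi(s)=\int\widehat\psi(r)\ee(rs)dr$ and evaluate the Gaussian integral. The factor $\ee(n/2cd)$ cancels. Up to a unimodular factor depending only on the sign of $c$, the $c$th term is
\[|c|^{-1/2}\int\widehat\psi(r)\,\ee\Big(\frac{(u+2r)\sqrt n}c\Big)\,\chi_c(d)\,\ee\Big(-\frac{d(u+2r)^2}{2c}\Big)dr .\]
We have $\|\widehat\psi\|_1\ll1$, and the range $|r|>Q/\sqrt N$ is negligible. So Lemma~\ref{lem:dsum} applies to the sum over $d$ with $\rho\ll Qu/\sqrt N$, for which $\rho y\ll C$. Taking also the trivial bound into account, we obtain
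\begin{equation}\label{eq:csum}
Q^{O(1)}\sum_{1\le c\le C}c^{-1/2}\min\big((n,c)^{1/2}(c^{1/2}+Cc^{-1/2}),\ y\big),
\end{equation}
which gives \eqref{eq:piece}.

For $t<0$, exponential decay and Lemma~\ref{lem:one} let us discard everything except the terms $k_t(u-v_d)$ with $|u-v_d|\le Q/\sqrt N$. These have $d\asymp y$. By \eqref{eq:poisson} they equal
\[\sum_{c\ne0}\chi_c(d)\ee\Big(\frac n{2cd}\Big)\cdot\frac1{2\sqrt d}\int_0^\infty W_N(s^2)e^{-\pi|u-v_d|s}\,\ee\Big(-\frac{cs^2}{8d}\Big)ds .\]
Integration by parts disposes of $|c|>Qy/N$. For $|c|\le Qy/N\le C$, the factor after the dot has supremum and total variation in $d$ at most $O(Q\sqrt{N/y})=O(Q^2|c|^{-1/2})$. The phase $\phi(d)=n/2cd$ satisfies $2c\phi'(d)+x=u^2-v_d^2\ll Qu/\sqrt N$. Partial summation and Lemma~\ref{lem:dsum} lead again to \eqref{eq:csum}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}
For $u>3\sqrt n$ we use \eqref{eq:decay}. For $n^{-2}\le u\le3\sqrt n$, Lemma~\ref{lem:one} and \eqref{eq:cont} give $H_M(u)\ll Mn^{-\delta_0/5}$. We take $M=n^{\delta_0/10}\max(1,u^{-2})$ in Theorem~\ref{thm:approx} and use $\sin\pi x\ll\min(1,u^2)$. This yields the first bound with $\delta=\delta_0/25$.

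Together with \eqref{eq:old} for $u<n^{-2}$, what we have proved gives $\int|u\,b_n^+(u)|\,du\ll n$. By Fourier invariance, $(b_n^+)'\ll n$. Since $b_n^+(0)=0$, the first bound also holds for $u<n^{-2}$.

The other two bounds need proof only for $1\le u\le3\sqrt n$. There $H_M(u)\ll n^\eps\sqrt M/u$, by \eqref{eq:weil} for $d\le2y$, Lemma~\ref{lem:one} for $d>2y$, and \eqref{eq:cont}. We take $M=n^\eps u$ and $M=n^{1/3}$, respectively. \qed

\section{Short sums of Sali\'e sums}\label{sec:short}

From now on $\xi$ is the power of $2$ with $\xi/2<n\le\xi$, the number $\eps>0$ is small and fixed, and $A$ is an arbitrarily large constant. We put
\[L=\log\xi,\qquad Y=\exp(L^{2/3+\eps}),\qquad Z=\exp((\log L)^3).\]
For $0<m\le200n$ and $1\le D\le\sqrt n$ we study
\begin{gather*}
B(m,y):=\sum_{d\le y}T_d(m)\,\ee\Big(\frac{\sqrt{mn}}{2d}\Big),\\
\alpha(m,D):=\frac1D\sum_{d\le D}|T_d(m)|,\qquad \beta(m,D):=\frac1D\max_{y\le D}|B(m,y)|.
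\end{gather*}

By \eqref{eq:salie} and \eqref{eq:weil}, $|T_d|\le\tau^*(d)$, where $\tau^*$ is multiplicative with $\tau^*(p)=2$ and $\tau^*(p^j)=(j+1)(n,p^j)^{1/2}$ for $j\ge2$. Given a multiple $\Delta\le n^3$ of $n$, we write $d=d_0d'$, where $d'$ is the product of the primes $p\,\|\,d$ with $p\nmid\Delta$. Summing over all possible $d_0$, we have
\begin{equation}\label{eq:d0}
\sum_{d_0}\tau^*(d_0)\,d_0^{-1+1/\log L}\ll\prod_{p\mid\Delta}\big(1+O(p^{-1+2/\log L})\big)\ll(\log L)^{O(1)}.
\end{equation}
Therefore $\beta\le\alpha\ll L^2$, and the moduli with $d_0>Z$ contribute $O(L^{-A})$ to both.

We also need Vinogradov's estimate \cite[Thm.~8.25]{IK}, supplemented by the second derivative test when $|F|<N$. Let $s\in\{\frac12,-1\}$, $2\le N\le n^2$, and $1\le|F|\le n^2$. If $t$ runs over a translate of $\Z$ in a subinterval of $[N,2N]$, then for an absolute $c_1>0$,
\begin{equation}\label{eq:vino}
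\sum_t\ee\big(F(t/N)^s\big)\ll N\exp\big(-c_1L^{-2}\log^3N\big)+N|F|^{-1/2}.
\end{equation}

\subsection{Small moduli}
The following lemma will produce the main term.

\begin{lemma}\label{lem:diag}
If $1\le y\le Y$ and $Y^4\le N_1<N_2\le200n$, then
\[\sum_{N_1<m\le N_2}\frac{|B(m,y)|^2}m=\frac18\log\frac{N_2}{N_1}\sum_{d\le y}\frac{\varphi(d)}d+O(y^2L^{-A}).\]
\end{lemma}

\begin{proof}
We expand the square. By periodicity and \eqref{eq:weil}, the diagonal gives the main term with an error $O(y^2/Y^4)$. For $d_1\ne d_2$ we split $m$ into classes mod $8d_1d_2$ and into dyadic blocks, and apply \eqref{eq:vino} with $N\gg Y^2$ and $|F|\gg\sqrt n$. The mean of $|T_{d_1}T_{d_2}|$ over the classes is at most $1$.
\end{proof}

\subsection{Absolute values}
The next lemma is a form of Hooley's argument \cite{H2} that appears in \cite{FM,KS}. We include the proof because we need uniformity in the functions $F_p$.

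\begin{lemma}\label{lem:hooley}
Let $F_p\colon(\Z/p\Z)^\times\to[0,2]$ have mean $\rho_p$. Then for $D\ge1$,
\[\sum_{d\le D}\mu^2(d)\prod_{p\mid d}F_p(d/p)\ll_\eps D(\log2D)^{\eps-1}\exp\Big(\sum_{p\le D}\frac{\rho_p}p\Big).\]
\end{lemma}

\begin{proof}
Assume that $D$ is large and let $R=(\log\log D)^2$. Write $d=ab$, where $a$ is the product of the prime factors up to $D^{1/R}$. By Rankin's method, the terms with $a>D^{1/3}$ contribute $\ll D(\log D)^{O(1)}e^{-R/3}$. For $a\le D^{1/3}$ we use $F_p\le2$ when $p\mid b$. By Shiu's theorem \cite{Sh}, the sum of $2^{\omega(b)}$ over the $b$ in one reduced class mod $a$ is $\ll R^2D/(a\varphi(a)\log D)$. The sum of $\prod_{p\mid a}F_p(ab/p)$ over these classes is $\varphi(a)\prod_{p\mid a}\rho_p$. It remains to sum over $a$.
\end{proof}

By \eqref{eq:salie}, for $p\nmid2mn$ the mean of $|T_p(mt^2)|$ over units $t$ is $\frac2\pi(1+(\frac{mn}p))+O(1/p)$. We take $\Delta=mn$, apply the lemma to $d'$ for each $d_0\le Z$, and use \eqref{eq:d0}. This gives
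\begin{equation}\label{eq:alpha}
\alpha(m,D)^2\ll L^\eps(\log2D)^{4/\pi-2}\Lambda(mn,D)^{4/\pi},\qquad
\Lambda(\Delta,D):=\exp\sum_{p\le D}\frac1p\Big(\frac\Delta p\Big).
\end{equation}

\subsection{Bilinear sums}
We now use H\"older's inequality as in \cite{Ka}. To count the resulting additive relations among modular square roots, we multiply over all choices of sign and average over the modulus, an idea found in \cite{KSSZ}. Working with many moduli at once lets us absorb an arbitrary real phase.

Let $\exp(L^{3\eps})\le D\le n$, let $1\le r\le L$ be an integer, and put
\[k=\lfloor L^{-\eps}\sqrt{\log D}\rfloor,\qquad R=(\log L)^4 .\]
For squarefree $d\le D$, let $d^\sharp$ be the product of its prime factors exceeding $D^{1/R}$. We call $d$ \emph{regular} if $d/d^\sharp\le D^{1/10}$. By Rankin's method, only $O(De^{-R/20})$ squarefree $d\le D$ are irregular.

Fix $j\in\{1,-2\}$ and $D^{2r/k}\le N_1,N_2\le n^2$. For a tuple $\mathbf d=(d_1,\ldots,d_r)$ of regular moduli with least common multiple $q$, let $\cK(\mathbf d)\le1$ be the supremum of
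\[\frac1{N_1N_2}\bigg|\sum_{\ell_1\in\mathcal P_1}\sum_{\ell_2\in\mathcal P_2}\gamma_1(\ell_1)\gamma_2(\ell_2)\,\ee\bigg(\theta\sqrt{\frac{\ell_1\ell_2}{N_1N_2}}+\rho_1(\ell_1)\rho_2(\ell_2)\sum_{s=1}^r\frac{a_s}{d_s}\bigg)\bigg|.\]
The supremum is over sets $\mathcal P_i$ of primes $\ell\le N_i$ not dividing $q$, coefficients $|\gamma_i|\le1$, reals $|\theta|\le D^{r/10}$, integers $a_s$ coprime to $d_s$, and maps $\rho_i$ such that $\rho_i(\ell)^2\equiv g_i\ell^j\pmod q$ on $\mathcal P_i$ for some unit $g_i$.

\begin{lemma}\label{lem:bil}
We have $D^{-r}\sum_{\mathbf d}\cK(\mathbf d)\ll\exp(-rL^{2\eps}/5)+r^2D^{-1/R}$.
\end{lemma}

\begin{proof}
The second term accounts for the tuples in which the $d_s^\sharp$ are not pairwise coprime. For the other tuples, the reduced denominator $q^*\le D^r$ of $\sum a_s/d_s$ is divisible by every $d_s^\sharp$.

Two applications of H\"older's inequality bound the $k^2$th power of the normalized sum by $(N_1N_2)^{-k}$ times a bilinear form on $\mathcal P_1^k\times\mathcal P_2^k$ with coefficients of modulus at most $1$. Its kernel is $\ee(\theta X_1X_2+aY_1Y_2/q^*)$, where $(a,q^*)=1$ and $X_i\in[0,k]$ and $Y_i$ are the sums of $\sqrt{\ell/N_i}$ and of $\rho_i(\ell)$ over a $k$-tuple. We separate $X_1$ from $X_2$ by cutting the range of $X_1$ into $O(1+k^2|\theta|)$ equal intervals and using Taylor's formula. Parseval's identity mod $q^*$ then bounds the $k^2$th power by
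\[O\big(k^2D^{r/10}(q^*E_1E_2)^{1/2}\big)=O\big(k^2D^{3r/5}(E_1+E_2)\big).\]
Here $N_i^{2k}E_i$ is the number of $(p_1,\ldots,p_{2k})\in\mathcal P_i^{2k}$ with
\[\rho_i(p_1)+\cdots+\rho_i(p_k)\equiv\rho_i(p_{k+1})+\cdots+\rho_i(p_{2k})\pmod{q^*}.\]

Tuples in which no prime occurs exactly once contribute at most $(k^2/N_i)^k\le D^{-r}$ to $E_i$. For any other tuple, consider
\[\mathcal N=\prod_{\pm}\big(\pm p_1^{j/2}\pm\cdots\pm p_{2k}^{j/2}\big).\]
This number is nonzero, by linear independence of square roots if $j=1$ and by a valuation argument if $j=-2$. It is a homogeneous polynomial in the $p_\nu^j$ with integer coefficients. So the congruence forces every $d_s^\sharp$ to divide the numerator of $\mathcal N$, a condition that involves only $\mathbf d$ and the primes.

The numerator has $O(4^kkL)$ prime factors, and $d_s^\sharp$ is a product of at most $R$ of them. Given the primes, each $d_s$ can thus take at most $D^{1/10}O(4^kkL)^R\le D^{1/5}$ values. Summing over the tuples $\mathbf d$ under consideration, we get
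\[D^{-r}\sum\cK(\mathbf d)^{k^2}\ll k^2D^{3r/5}D^{-4r/5}=k^2D^{-r/5},\]
and H\"older's inequality finishes the proof.
\end{proof}

For $Y<D\le\sqrt n$ put $z=\exp(L^{1+2\eps}/\sqrt{\log D})$. We call $m$ \emph{good} for $D$ if $\Omega_z(m)\ge2$, where $\Omega_z$ counts the prime factors exceeding $z$ with multiplicity. Otherwise $m$ is \emph{bad}. Shiu's theorem, applied to $(\log L)^{-\Omega_z(m)}$, gives
\begin{equation}\label{eq:bad}
\#\{m\le N:\ m\text{ bad}\}\ll\frac{N\log z\,\log L}{\log N},\qquad 2\le N\le n^2 .
\end{equation}

\begin{lemma}\label{lem:good}
For $Y<D\le\sqrt n$ and $N\le200n$, the sum of $\beta(m,D)^2$ over the good $m\le N$ is $O(NL^{-A})$.
\end{lemma}

\begin{proof}
Write $m=m_0\ell_1\ell_2$ with $\ell_i$ in dyadic intervals $(N_i/2,N_i]$, where $N_i\ge z$. Since $\beta\ll L^2$, it suffices to show that $\sum_{\ell_1,\ell_2}\beta(m,D)\ll N_1N_2L^{-A}$ for each $m_0\le4N/(N_1N_2)$.

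We remove the cutoff $d\le y$ by Fourier expansion, at the cost of a factor $L$. We take $\Delta=m_0n$ and discard $d_0>Z$. At the cost of $Z^{O(1)}$, we fix $d_0$ and the classes of $d',\ell_1,\ell_2$ mod $d_0$, so that the factor $T_{d_0}$ in \eqref{eq:salie} is constant. By Cauchy--Schwarz, the irregular $d'$ contribute $O(L^2e^{-R/40})=O(Z^{-A})$.

Let $r\asymp L/\log D$ be the least even integer with $D^r\ge n^{20}$. By H\"older's inequality it is now enough to prove
\begin{equation}\label{eq:moment}
\frac1{N_1N_2}\sum_{\ell_1,\ell_2}\bigg|\frac1D\sum_dc_d\sum_{v^2\equiv mn\ (d)}\ee\Big(\frac{\ol{2d_0}v}d+\frac{\sqrt{mn}}{2d_0d}\Big)\bigg|^r\le\exp(-rL^\eps)
\end{equation}
whenever $|c_d|\le1$ and $c_d$ is supported on regular $d$ coprime to $d_0m_0n$.

We expand the power and fix a tuple $\mathbf d$. Only $O(L)$ primes divide $q$, and we treat these values of $\ell_i$ trivially. We sort the other $\ell_i$ into $2^{\omega(q)}$ sets by their Legendre symbols at the primes dividing $q$. On each set, $g_i\ell_i\equiv\rho_i(\ell_i)^2\pmod q$ for a fixed unit $g_i$. The roots mod $d_s$ are then $v=a\rho_1(\ell_1)\rho_2(\ell_2)$, where $a$ runs over the solutions of $g_1g_2a^2\equiv m_0n$. The real phase has $|\theta|\ll rn$, so $|\theta|\le D^{r/10}$.

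Hence the left-hand side of \eqref{eq:moment} is
\[\ll D^{-r}\sum_{\mathbf d}\Big(\cK(\mathbf d)+\frac Lz\Big)\prod_s8^{\omega(d_s)}
\ll L^{32r}\Big(e^{-rL^{2\eps}/5}+r^2D^{-1/R}+\frac Lz\Big)^{1/2},\]
by Cauchy--Schwarz and Lemma~\ref{lem:bil} with $j=1$. Since $D>Y$, both $(\log D)/r$ and $(\log z)/r$ are $\gg L^{1/3}$. This proves \eqref{eq:moment}.
\end{proof}

\subsection{Square discriminants}
If $mn$ is a square, then $\Lambda(mn,D)$ is about $\log D$, and \eqref{eq:alpha} is too weak.

\begin{lemma}\label{lem:square}
Suppose that $mn=h^2$ and $m\le L^{10}$. Then
\[\beta(m,D)^2\ll\begin{cases}L^{O(\eps)}(\log2D)^{4/\pi-1},&D\le Y,\\ L^{-A},&Y<D\le n^{1/2-\delta}.\end{cases}\]
\end{lemma}

\begin{proof}
If $d=d_0d'$ with $(d',hd_0)=1$, then \eqref{eq:salie} and reciprocity give
\begin{equation}\label{eq:sq}
T_d(m)\,\ee\Big(\frac h{2d}\Big)=\psi_{d_0}(d')\sum_{\substack{ab=d'\\(a,b)=1}}\ee\Big(\frac{h\ol{d_0a}}b\Big),\qquad
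\psi_{d_0}(t)=\Big(\frac tm\Big)T_{d_0}(m\ol t^2)\,\ee\Big(\frac{h\ol t}{2d_0}\Big).
\end{equation}
The pair $(a,b)$ corresponds to the root $v$ with $v\equiv-h\ (a)$ and $v\equiv h\ (b)$. Extended by zero, $\psi_{d_0}$ has period $2md_0$, and $\psi_{d_0}(-t)$ is the conjugate of $\psi_{d_0}(t)$.

\emph{The case $D\le Y$.} By \eqref{eq:alpha} we may assume $\log D\ge L^{4\eps}$. Take $\Delta=mn$, fix $d_0\le Z$, and put $z_0=\exp(L^{2\eps}\sqrt{\log D})$. The inner sum in \eqref{eq:sq} is the expansion of $\prod_{p\mid d'}(1+\ee(h\ol{(d/p)}/p))$.

Consider first the terms with $\Omega_{z_0}(a)\le1$ or $\Omega_{z_0}(b)=0$. They distribute the primes $p>z_0$ between $a$ and $b$ in at most $\Omega_{z_0}(d')+2\ll(1+\eps)^{\Omega_{z_0}(d')}$ ways, and the smaller primes are unrestricted. Lemma~\ref{lem:hooley} therefore applies with $\rho_p\le4/\pi+O(1/p)$ for $p\le z_0$ and $\rho_p=1+\eps$ for $p>z_0$. These terms contribute $\ll L^{O(\eps)}(\log z_0)^{4/\pi-1}$ to $\beta$, as required.

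In the remaining terms $b>z_0$, and we write $a=a_0\ell_1\ell_2$ with $\ell_i>z_0$. The number of such representations depends only on $\Omega_{z_0}(a_0)$, so we may divide by it. Dropping the condition $\ell_1\ne\ell_2$ costs $L^{O(1)}/z_0$. We localize $b,\ell_1,\ell_2$ dyadically, fix the classes of the $\ell_i$ mod $2md_0$, and separate $\ell_1$ from $\ell_2$ in the condition $d\le y$ by Perron's formula. This costs $Z^{O(1)}$. We then apply Lemma~\ref{lem:bil} to the moduli $b$, with $r=1$, $j=-2$, $\theta=0$, $\rho_i(\ell)=\ol\ell$, and $D$ replaced by the size of $b$. Together with the count of irregular moduli, it saves $Z^{-A}$.

\emph{The case $D>Y$.} Now let $d_0$ be the part of $d$ composed of primes dividing $h$. We may still assume $d_0\le Z$. In each inner sum below we detect coprimality to $h$ by M\"obius inversion over $g\mid h$. By \eqref{eq:d0}, the terms with $g>Z$ contribute $O(DL^{-A})$ in total.

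If $b>D^{3/5}$, then $a<D^{2/5}$. We write
\[\ee\Big(\frac{h\ol{d_0a}}b\Big)=\ee\Big(-\frac{h\ol b}{d_0a}\Big)\ee\Big(\frac h{d_0ab}\Big)\]
and sum over $b$ in classes mod $2md_0ga$. By \eqref{eq:vino}, with $N\ge D^{1/6}$ and $|F|\gg h/D\ge n^\delta$, the total is $O(DL^{-A})$.

If $b\le D^{3/5}$, we sum over $a$ in classes mod $2md_0g$, a modulus coprime to $b$. Completing the sum mod $b$ gives the mean value $\mu(b)/b$, and Weil's bound gives an error $O(b^{1/2+\eps})$ per class. Thus, for $y\le D$,
\[B(m,y)=cy+O(DL^{-A}),\qquad c=\sum_{(b,2h)=1}\frac{\mu(b)}{b^2}\sum_{d_0}\frac{\langle\psi_{d_0}\rangle}{d_0},\]
where $\langle\psi_{d_0}\rangle$ is the mean of $\psi_{d_0}(t)\mathbf 1_{(t,2h)=1}$. This mean is real, and hence so is $c$.

To see that $c=0$, fix $m,n$ and let $y\to\infty$. The terms with $d_0>y^\eps$ are $o(y)$, and the same completion argument shows that the terms with $a>b$ add up to $cy+o(y)$. Exchanging $a$ and $b$ replaces $v$ by $-v$. This conjugates a term, up to the factor $\ee(h/d)=1+O(1/d)$. So $B(m,y)=2cy+o(y)$. On the other hand, $B(m,y)=o(y)$ by Lemma~\ref{lem:long}.
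\end{proof}

\section{The $L^2$ integral by a time--frequency argument}\label{sec:tf}

\subsection{Reduction to low frequencies}
Let $G(t)=2^{1/4}e^{-\pi t^2}$ and
\[V(s,\eta):=\int_\R b_n^+(u)G(u-s)\ee(-\eta u)\,du .\]
We have $\int|s|G(u-s)^2ds=|u|+O(e^{-u^2})$, and $b_n^+\ll1$ by Theorem~\ref{thm:point}. So Plancherel's identity gives $I_n=\iint|s||V|^2\,ds\,d\eta+O(1)$.

Because $b_n^+$ and $G$ are real, even, and Fourier invariant, $|V|$ is even in each variable and symmetric. We can therefore reflect the region $\eta>2s>0$ onto $0<\eta<s/2$. After this reflection, the ranges $s\le2n^\delta$ and $s\ge2\sqrt n$ contribute $O(1)$, by Theorem~\ref{thm:point} and \eqref{eq:decay}. Hence
\begin{equation}\label{eq:In}
I_n=\sum_D\|V\|_D^2+O(1),\qquad
\|F\|_D^2:=4\int_P^{2P}\!\!\int_0^{2s}\big(s+\eta\mathbf 1_{\eta<s/2}\big)|F|^2\,d\eta\,ds .
\end{equation}
Here and below, $D$ runs over the powers of $2$ in $[1,n^{1/2-\delta}]$ and $P=\sqrt n/D$.

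Next we freeze the range of $d$. With $M=n^2$, let
\[h_s(u):=\frac{4\sin\pi(u^2-n)}{\sqrt n}\sum_{m>0}\frac{W(m/M)}{\sqrt m}\sum_{d\le\sqrt n/s}T_d(m)\sin\big(\pi\sqrt m(u-v_d)\big),\]
and put $V_0(s,\eta):=\int h_s(u)G(u-s)\ee(-\eta u)\,du$.

\begin{lemma}\label{lem:freeze}
We have $\sum_D\|V-V_0\|_D^2\ll1$.
\end{lemma}

\begin{proof}
The range $|u-s|>L$ is negligible. Note that $k_m(w)-4m^{-1/2}\sin(\pi w\sqrt m)=k_m(-w)$ for $m>0$. So, by Theorem~\ref{thm:approx}, Lemma~\ref{lem:one}, and \eqref{eq:cont}, for $|u-s|\le L$ the difference $b_n^+(u)-h_s(u)$ equals
\[\frac{\sin\pi(u^2-n)}{\sqrt n}\sum_{|v_d-s|\le2L}\sum_mW\Big(\frac mM\Big)T_d(m)k_m(\pm(u-v_d))+O\Big(\frac1{1+|u^2-n|}+n^{-3/4}\Big).\]
The sign is that of $s-v_d$; the omitted $d$ involve only $m<0$ and are exponentially small. By Plancherel's identity, the error term contributes $O(1)$ in total.

Suppose that $D\le n^{1/5}$. Then at most one $d$ occurs for each $s$. Intervals have $\sigma_d$-measure $O(d)$, and $\partial_tk_t(w)\ll(1+|w|)/|t|$ for $|t|\ge1$. By partial summation the inner sum is $O(dL^2)$, apart from a term \eqref{eq:cont} for $d=1$ which the error term absorbs. Plancherel's identity gives the contribution $O(D^2L^5/\sqrt n)$.

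Suppose that $D>n^{1/5}$. We integrate each term against $\ee(\pm u^2/2-\eta u)G(u-s)$. For $m<0$ the integral is $O(1/|m|)$. For $m>0$, one integration by parts shows that it is
\[\ll m^{-1/2}\big(1+\big|\sqrt m/2-|\eta\mp s|\big|\big)^{-1}.\]
By \eqref{eq:weil}, the sum of $|T_d(m)|$ over $j^2\le|m|<(j+1)^2$ is $O(\tau(d)^2j)$. So each $d$ contributes $O(n^{\eps-1/2})$ to $V-V_0$. The number of relevant $d$ is $O(1+LD/P)$, and its integral over $P\le s\le2P$ is $O(LD)$. The contribution to $\|V-V_0\|_D^2$ is therefore
\[\ll n^{3\eps-1}P^2D(1+D/P)=n^{3\eps}(D^{-1}+P^{-1}).\]
Since $P\ge n^\delta$, both cases sum to $O(1)$.
\end{proof}

\subsection{A mean value estimate}
For $\lambda=\pm\sqrt m/2$ put $B_\lambda(s)=\sum_{d\le\sqrt n/s}T_d(m)\ee(-\lambda v_d)$. This is $B(m,\sqrt n/s)$ or its conjugate. Let $\gamma_\pm$ be the Fourier transform of $G(t)\ee(\pm t^2/2)$, so that $|\gamma_\pm(\eta)|=e^{-\pi\eta^2/2}$.

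For a set $\cA$ of positive $m\le200P^2$, let $V_\cA$ be the part of $V_0$ that comes from $m\in\cA$. Expanding the sines, we find
\begin{gather*}
|V_\cA(s,\eta)|=\frac1{2\sqrt n}\big|\Sigma_+(s,\eta-s)-\ee(-s^2)\Sigma_-(s,\eta+s)\big|,\\
\Sigma_\pm(s,\eta):=\sum_{4\lambda^2\in\cA}\frac{B_\lambda(s)}\lambda\,\ee(\lambda s)\gamma_\pm(\eta-\lambda).
\end{gather*}
The same expansion shows that the terms with $m>200P^2$ are negligible in $\|V_0\|_D$, because $|\eta\pm s|\le6P$. By Plancherel's identity in $\eta$,
\begin{equation}\label{eq:J}
\|V_\cA\|_D^2\ll J_D(\cA):=\frac1n\int_\R G(t)^2\int_P^{2P}s\,\bigg|\sum_{4\lambda^2\in\cA}\frac{B_\lambda(s)}\lambda\ee(\lambda(s+t))\bigg|^2ds\,dt .
\end{equation}
If $\cA\subset[1,P^2/25]$, then only $\Sigma_+$ and the region $|\eta-s|<s/2$ matter. In that case $\|V_\cA\|_D^2=J_D(\cA)+O(1/n)$.

\begin{lemma}\label{lem:mean}
We have
\[J_D(\cA)=8\sum_{m\in\cA}\frac1m\int_{D/2}^D|B(m,y)|^2\frac{dy}{y^3}+E,\]
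where $E\ll1$ if $D\le Y$, and in all cases
\[E\ll\frac LP\bigg(\sum_{m\in\cA}\frac{\alpha(m,D)^2}{\sqrt m}\bigg)^{1/2}\bigg(\sum_{m\in\cA}\frac{\beta(m,D)^2}{\sqrt m}\bigg)^{1/2}.\]
\end{lemma}

\begin{proof}
The main term is the diagonal $\lambda=\lambda'$, after the substitution $y=\sqrt n/s$. If $D\le Y$, we expand both factors $B_\lambda$ and fix the two moduli, so that $s$ runs over an interval. The frequency $\pm\sqrt m/2$ is at distance $\gg m^{-1/2}$ from the others. The Montgomery--Vaughan inequality \cite{MV} and \eqref{eq:weil} give
\[E\ll\frac{PD}n\sum_{d\le D}\ \sum_{0<m\le200P^2}\frac{T_d(m)^2}{\sqrt m}\ll\frac{P^2D^2}n=1 .\]

In general, $B_\lambda$ has supremum at most $D\beta(m,D)$ and variation at most $D\alpha(m,D)$ on $[P,2P]$. Integration by parts gives
\[E\ll\frac1P\sum_{\lambda\ne\lambda'}\frac{\alpha(m,D)\beta(m',D)}{|\lambda\lambda'||\lambda-\lambda'|}.\]
Since $\sum_{\lambda'\ne\lambda}|\lambda'|^{-1}|\lambda-\lambda'|^{-1}\ll L$, the Cauchy--Schwarz inequality completes the proof.
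\end{proof}

\subsection{Proof of Theorems~\ref{thm:L2} and~\ref{thm:av}}
Put $\vartheta=8/(3\pi)=0.8488\ldots$. Let $\mathcal S$ be the set of $0<m\le200n$ for which $mn$ is a square. Its elements are a fixed integer times squares. So $\sum_{\mathcal S}m^{-1/2}\ll L$, and the elements exceeding $L^{10}$ have reciprocal sum $O(L^{-5})$. Lemma~\ref{lem:square} and the bound $\beta\ll L^2$ give
\begin{equation}\label{eq:S}
\sum_D\sum_{m\in\mathcal S}\frac{\beta(m,D)^2}m\ll L^{O(\eps)}(\log Y)^{4/\pi}\ll L^{\vartheta+O(\eps)}.
\end{equation}

Define weights
\[w(m,D):=\begin{cases}1/m,&D\le Y,\ m\le Y^4,\\ 1/m+LD/\sqrt{\xi m},&Y<D\le\xi^{1/2-\delta},\ m\le200\xi/D^2,\ m\text{ bad},\end{cases}\]
and $w(m,D):=0$ otherwise. They depend on $n$ only through $\xi$. By \eqref{eq:bad},
\begin{equation}\label{eq:w}
\sum_{D,m}w(m,D)(\log2D)^{4/\pi-2}\ll(\log Y)^{4/\pi}+L^{1+3\eps}\sum_{D>Y}(\log D)^{4/\pi-5/2}\ll L^{\vartheta+O(\eps)}.
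\end{equation}
Set $\mathcal R:=\sum_D\sum_{m\notin\mathcal S}w(m,D)\alpha(m,D)^2$.

For $D>Y$ we split the $m\le200P^2$ into $\mathcal S$, the other good $m$, and the other bad $m$, and apply \eqref{eq:J} and Lemma~\ref{lem:mean} to each set. Summed over $D$, the first set gives $O(L^{\vartheta+O(\eps)})$ by \eqref{eq:S}. The second gives $O(1)$ by Lemma~\ref{lem:good}, and the third gives $O(\mathcal R)$.

For $D\le Y$ we split into $\cA_1=\{m\le n/Y^6\}$ and its complement $\cA_2$. Lemmas~\ref{lem:mean} and~\ref{lem:diag} give $\sum_{D\le Y}J_D(\cA_2)\ll\log Y$. In the main term for $\cA_1$, we use Lemma~\ref{lem:diag} for $m>Y^4$, and \eqref{eq:S} and $\mathcal R$ for $m\le Y^4$. This gives
\[\sum_{D\le Y}\|V_{\cA_1}\|_D^2=L\int_1^\infty\sum_{d\le y}\frac{\varphi(d)}d\,\frac{dy}{y^3}+O\big(L^{\vartheta+O(\eps)}+\mathcal R\big).\]
The integral equals
\[\frac12\sum_{d\text{ odd}}\frac{\varphi(d)}{d^3}=\frac12\cdot\frac{\frac34\zeta(2)}{\frac78\zeta(3)}=\frac{\pi^2}{14\zeta(3)}.\]
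The cross terms between $\cA_1$ and $\cA_2$ are $\ll\sqrt{(L+\mathcal R)\log Y}\ll L^{5/6+\eps}+\mathcal R$, and $5/6<\vartheta$. By \eqref{eq:In} and Lemma~\ref{lem:freeze}, we conclude that
\begin{equation}\label{eq:final}
I_n=\frac{\pi^2}{14\zeta(3)}\log n+O\big(L^{\vartheta+O(\eps)}+\mathcal R\big).
\end{equation}
In view of \eqref{eq:alpha} and \eqref{eq:w}, it remains to bound $\Lambda(mn,D)$ for $m\notin\mathcal S$.

For such $m$ the character $(\frac{4mn}\cdot)$ is nonprincipal. Theorem B and the explicit formula give $\sum_{p\le t}(\frac{mn}p)\log p\ll t^{7/8}L^2$ for $t\le n$. The primes above $L^{20}$ therefore contribute $O(1)$ to $\log\Lambda$, and $\Lambda\ll\log L$. Hence $\mathcal R\ll L^{\vartheta+O(\eps)}$, and \eqref{eq:final} proves Theorem~\ref{thm:L2}.

Without Theorem B we have $\Lambda\ll L$, so that $I_n\ll L^{20/(3\pi)+O(\eps)}\ll L^{2.13}$. For the average, put $R=(\log L)^2$. Then
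\[\Lambda(mn,D)^2\ll R^2\prod_{2<p\le\min(D,\xi^{1/R})}\Big(1+\frac2p\Big(\frac{mn}p\Big)\Big)=R^2\sum_a\frac{2^{\omega(a)}}a\Big(\frac{mn}a\Big),\]
where $a$ runs over the squarefree products of these primes. By Rankin's method the terms with $a>\sqrt\xi$ add up to $O(1)$. For $1<a\le\sqrt\xi$, the sum of $(\frac na)$ over any interval is at most $a$ in modulus. Thus $\sum_{\xi/2<n\le\xi}\Lambda(mn,D)^2\ll R^2\xi$ uniformly in $m$ and $D$. It follows that $\mathcal R$ has mean $O(L^{\vartheta+O(\eps)})$ over these $n$. Summing \eqref{eq:final} over dyadic ranges proves Theorem~\ref{thm:av}. \qed

\section{Open questions}\label{sec:open}

The computations in \cite[Sect.~8]{BBRSS} suggest that $f_n(x)$ has size about $n^{-1/4}$ for fixed $x$. Theorem~\ref{thm:point} falls well short of this, since our $\delta$ is very small. It would also be of interest to prove Theorem~\ref{thm:L2} without Theorem B. By our method, this requires more cancellation in $B(m,y)$ when $mn$ is a quadratic residue of nearly all primes up to $y$.

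\end{document}
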